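# Fano contact manifolds and the highest root

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $M$ be a connected projective complex manifold of dimension $2n+1$. A *contact structure* on $M$ is an exact sequence of vector bundles
$$0\to F\longrightarrow T_M\xrightarrow{\ \theta\ } L\to 0,$$
with $L$ of rank one, such that the pairing $(u,v)\mapsto\theta([u,v])$ is non-degenerate on each fibre of $F$. We call $M$ a *Fano contact manifold* when $L$ is ample.

Every simple Lie algebra $\mathfrak g$ provides an example, its *adjoint variety* $\mathbf P\mathcal O_{\min}\subset\mathbf P(\mathfrak g)$. This is the closed orbit of the adjoint group in the space of lines of $\mathfrak g$. The contact hyperplane at a point $[N]$ is the image, under the infinitesimal action, of the orthogonal of $N$ for the Killing form. The conjecture that there are no other examples implies the LeBrun–Salamon conjecture on positive quaternion-Kähler manifolds [L-S].

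We give a short proof of the following theorem of Beauville ([B], Thm. 0.1).

**Theorem 0.1.–** *Let $M$ be a Fano contact manifold, $G$ the identity component of its group of contact automorphisms, and $\mathfrak g$ the Lie algebra of $G$. Suppose that:*

(H1) *the rational map $\varphi:M\dashrightarrow\mathbf P(H^0(M,L)^*)$ defined by $L$ is generically finite;*

(H2) *$G$ is reductive.*

*Then $\mathfrak g$ is simple and $M$ is isomorphic, as a contact manifold, to the adjoint variety of $\mathfrak g$.*

The proof in [B] first reduces to the case $\operatorname{Pic}(M)=\mathbf Z$ by a theorem of Wiśniewski. It then classifies, type by type, the smooth finite equivariant coverings of closures of nilpotent orbits in $\mathbf P(\mathfrak g)$. This requires the shared orbit pairs of Brylinski and Kostant [B-K], the normality theorems of Kraft and Procesi, and the tables of nilpotent orbits.

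Recent preprints establish the conclusion without (H1) and (H2): first [O], then the simplified proofs of Hu, Liu and Wan [H-L-W2] and of Fu [F]. They rest on the theory of contact lines and on the deformations and degenerations of conics. Theorem 0.1 itself is used in the proof of the LeBrun–Salamon conjecture in [H-L-W1].

Our proof needs none of these tools and has no case distinctions. Apart from basic facts on algebraic groups, root systems and normal varieties, it uses only that nilpotent orbits are even-dimensional and finite in number.

Here is the plan. The hypotheses imply that $\varphi$ is a finite morphism (§§1–2). The coroot of a highest root then contracts an affine chart of $M$ to a point $p$, and the contact form forces the weights at $p$ to be $1,\dots,1,2$. The main observation (§3) is that *every function of weight one on this chart extends to a global section of $L$*, as one reads off from its equation of integral dependence. Sections of $L$ are contact vector fields, and we obtain enough of them to span $T_p(M)$. Thus the orbit of $p$ is open, and its image in $\mathbf P(\mathfrak g)$ is closed; this gives the theorem (§4).

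The material of §1 is classical ([L], §2; [B], §1), and we reprove what we need. The reduction to a finite morphism is Beauville's idea ([B], Prop. 3.5, where $\operatorname{Pic}(M)=\mathbf Z$). We obtain it from the ring of functions on a covering of a nilpotent orbit, the object studied in [B-K]. Weights at the fixed points of a torus, and extension of sections from extremal fixed points, were applied to contact manifolds in [B-W]. The closest result in that direction is Thm. 5.1 of [O-R-S-W]. It treats reductive groups of rank at least 2 with isolated extremal fixed points, through a classification of $\mathbf C^*$-actions of small bandwidth. Contact charts with weights $1,\dots,1,2$ also appear in [F-H]. As far as we know, the use of Lemma 3.2 to produce the missing vector fields is new.

## 1. Contact fields and the moment map

(1.1) Let $M$ be a Fano contact manifold. The group $G$ acts on $L=T_M/F$ and preserves $\theta$. Since $L$ is ample, $G$ is a linear algebraic group. We view $\mathfrak g$ as the space of vector fields on $M$ which preserve $F$.

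If a section $s_0$ trivializes $L$ over an open set $U$, then $\alpha=\theta/s_0$ is a 1-form on $U$ with kernel $F$. The contact condition says that $d\alpha$ is non-degenerate on $F$, or equivalently that $\alpha\wedge(d\alpha)^n$ vanishes nowhere.

**Lemma 1.2.–** *For each $s\in H^0(M,L)$ there is a unique $v_s\in\mathfrak g$ with $\theta(v_s)=s$. If $s=fs_0$ on $U$, the field $v=v_s$ is characterized on $U$ by*
$$\alpha(v)=f,\qquad (i(v)\,d\alpha+df)|_F=0. \tag{$*$}$$

*Proof*: A field $v$ preserves $F$ if and only if the Lie derivative $\mathcal L_v\alpha=i(v)\,d\alpha+d(\alpha(v))$ vanishes on $F$. So $(*)$ says exactly that $\theta(v)=s$ and that $v$ preserves $F$. Locally, the first equation determines $v$ up to a section of $F$. Since $d\alpha|_F$ is non-degenerate, exactly one choice satisfies the second equation. The local solutions glue by uniqueness. ∎

(1.3) Let $X$ be the total space of $L^*$ with its zero section removed. We regard sections of $L^k$ as functions on $X$, homogeneous of degree $k$ for the homotheties of the fibres. In the same way $\theta$ becomes a $G$-invariant 1-form $\eta$ on $X$. Above $U$, the function $s_0$ is a fibre coordinate and $\eta=s_0\alpha$. Hence
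$$(d\eta)^{n+1}=(n+1)\,s_0^{\,n}\,ds_0\wedge\alpha\wedge(d\alpha)^n,$$
so $d\eta$ is non-degenerate.

Define the *moment map* $\mu:X\to\mathfrak g^*$ by $\langle\mu,v\rangle=\theta(v)$ for $v\in\mathfrak g$. It commutes with $G$ and with homotheties. Lemma 1.2 identifies $\mathfrak g$ with $H^0(M,L)$. Therefore $\mu(X)$ spans $\mathfrak g^*$, and $\varphi$ is the map $M\dashrightarrow\mathbf P(\mathfrak g^*)$ induced by $\mu$.

**Lemma 1.4.–** *Assume* (H1). *Then $G$ has an open orbit $X^{\rm o}$ in $X$. The coadjoint orbit $\mathcal O=\mu(X^{\rm o})$ is stable under homotheties, and $\mu:X^{\rm o}\to\mathcal O$ is a finite étale covering.*

*Proof*: For $v\in\mathfrak g$, let $\tilde v$ be the induced vector field on $X$. We have $\mathcal L_{\tilde v}\eta=0$ and $\eta(\tilde v)=\langle\mu,v\rangle$, hence
$$d\langle\mu,v\rangle=-i(\tilde v)\,d\eta .$$
As $d\eta$ is non-degenerate, the rank of $\mu$ at a point $\xi$ equals the rank of $v\mapsto\tilde v(\xi)$, which is $\dim G\xi$. By (H1) the cone $\mu(X)$ has dimension $2n+2=\dim X$. So the orbit of a general point is open.

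Since $X$ is irreducible, the open orbit is unique. It is therefore stable under homotheties, and so is $\mathcal O$. Finally $X^{\rm o}\to\mathcal O$ is an equivariant map between homogeneous spaces of the same dimension, hence a finite étale covering. ∎

## 2. Finiteness of $\varphi$

(2.1) We now assume (H1) and (H2), and identify $\mathfrak g^*$ with $\mathfrak g$ by means of a non-degenerate invariant symmetric form. We will use two standard facts about a semi-simple complex Lie algebra: its adjoint orbits have even dimension, and only finitely many of them are nilpotent ([C-M], §§1.4 and 3.5).

**Proposition 2.2.–** *The Lie algebra $\mathfrak g$ is semi-simple, $L$ is generated by its global sections, and $\varphi:M\to\mathbf P(\mathfrak g)$ is a finite morphism.*

*Proof*: Let $N\in\mathcal O$. By Lemma 1.4, $N$ is conjugate to $2N$. So its component in the centre of $\mathfrak g$ is zero, and all eigenvalues of $\operatorname{ad}N$ are zero. Thus $\mathcal O$ is a nilpotent orbit of $[\mathfrak g,\mathfrak g]$. Its closure $\overline{\mathcal O}$ contains $\mu(X)$, which spans $\mathfrak g$. Hence $\mathfrak g=[\mathfrak g,\mathfrak g]$ is semi-simple.

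The boundary $\overline{\mathcal O}\smallsetminus\mathcal O$ is a union of nilpotent orbits of smaller dimension, so by (2.1) it has codimension at least 2. Every regular function on $\mathcal O$ therefore extends to the normalization of $\overline{\mathcal O}$, and so is integral over the polynomial ring $\mathbf C[\mathfrak g]$.

Let $s\in H^0(M,L^k)$, with $k\ge1$. The elementary symmetric functions of the values of $s$ on the fibres of the covering $X^{\rm o}\to\mathcal O$ are regular on $\mathcal O$. By transitivity of integral dependence, $s$ satisfies an equation
$$s^d+Q_1(\mu)\,s^{d-1}+\dots+Q_d(\mu)=0,\qquad Q_j\in\mathbf C[\mathfrak g],$$
on $X^{\rm o}$, hence on $X$. Keeping only the part of degree $kd$, we may suppose that $Q_j$ is homogeneous of degree $kj>0$. Then $s$ vanishes wherever $\mu$ does.

Choosing $k$ such that $L^k$ is globally generated, we conclude that $\mu$ vanishes nowhere. So $L$ is globally generated and $\varphi$ is a morphism. Since $L$ is ample, $\varphi$ contracts no curve, hence is finite. ∎

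## 3. An extension lemma

(3.1) In this section $M$ may be any connected projective manifold with an algebraic action of $\mathbf C^*$, and $L$ any line bundle on $M$. We say that a function or a form $\sigma$ has *weight* $i$ if $t^*\sigma=t^i\sigma$ for all $t\in\mathbf C^*$. Suppose we are given sections $s_0\neq0,s_1,\dots,s_r$ of $L$ such that:

(3.1.*a*) they have no common zero, and define a finite morphism $M\to\mathbf P^r$;

(3.1.*b*) the open set $U=\{s_0\ne0\}$ is stable under $\mathbf C^*$, and for $1\le j\le r$ the function $f_j=s_j/s_0$ has a weight $\ge1$.

By (3.1.*a*), $U$ is affine and its ring of functions $A$ is integral over $\mathbf C[f_1,\dots,f_r]$. Let $A=\bigoplus_{i\in\mathbf Z}A_i$ be its decomposition by weights.

**Lemma 3.2.–** *We have $A_i=0$ for $i<0$. For $i\ge0$ and $x\in A_i$, the section $xs_0^{\,i}$ of $L^i$ over $U$ extends to $M$. In particular $A_0=\mathbf C$.*

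*Proof*: Let $x\in A_i$, and write $f=(f_1,\dots,f_r)$. There are polynomials $P_k$ such that
$$x^d+P_1(f)\,x^{d-1}+\dots+P_d(f)=0 .$$
Keeping only the part of weight $di$, we may suppose that every monomial of $P_k$ has weight $ki$. If $i<0$ there are no such monomials, so $x=0$.

Let $i\ge0$. Since each $f_j$ has weight at least 1, a monomial of weight $ki$ has ordinary degree at most $ki$. Hence $b_k=s_0^{\,ki}P_k(f)$ is a homogeneous polynomial of degree $ki$ in $s_0,\dots,s_r$, and so is a global section of $L^{ki}$. The rational section $y=xs_0^{\,i}$ of $L^i$ satisfies
$$y^d+b_1y^{d-1}+\dots+b_d=0 .$$
The local rings of $M$ are integrally closed, so $y$ is regular everywhere. ∎

(3.3) It follows that $\mathfrak m=\bigoplus_{i>0}A_i$ is the maximal ideal of a fixed point $p\in U$. A function of nonzero weight vanishes at every fixed point, so *$p$ is the only fixed point in $U$*. The cotangent space $T_p^*(M)=\mathfrak m/\mathfrak m^2$ has a basis consisting of differentials of functions of positive weight.

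## 4. The highest root

(4.1) We return to a Fano contact manifold satisfying (H1) and (H2). By Prop. 2.2, $\mathfrak g$ is semi-simple and nonzero. Fix a maximal torus of $G$ and a system of positive roots. Let $\mathfrak a$ be a simple ideal of $\mathfrak g$ and $\rho$ its highest root. We let $\mathbf C^*$ act on $\mathfrak g$, $X$ and $M$ through the coroot $\rho^\vee:\mathbf C^*\to G$.

An element $t$ acts trivially on the Cartan subalgebra and on the other simple ideals. On the root space of a root $\beta$ of $\mathfrak a$, it acts by $t^{\langle\beta,\rho^\vee\rangle}$. Since $\rho$ is a long root, the Cauchy–Schwarz inequality gives
$$|\langle\beta,\rho^\vee\rangle|=\frac{2\,|(\beta,\rho)|}{(\rho,\rho)}<2\qquad\text{for }\beta\ne\pm\rho .$$
So $\mathfrak g$ has a basis $e_0,\dots,e_r$, where $e_0$ is a root vector for $-\rho$, such that $t\cdot e_j=t^{w_j}e_j$ with
$$w_0=-2,\qquad w_j\ge-1\quad(j\ge1).$$

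Write $\mu=\sum s_je_j$. The $s_j$ form a basis of $H^0(M,L)$, and by equivariance $s_j$ has weight $w_j$ as a function on $X$. Thus $U=\{s_0\neq0\}$ is stable, and $f_j=s_j/s_0$ has weight $w_j+2\ge1$ for $j\ge1$. Together with Prop. 2.2, this shows that the conditions of (3.1) hold.

Let $p\in U$ be the fixed point given by (3.3). The $f_j$ vanish at $p$, so $\varphi(p)=[e_0]$.

**Proposition 4.2.–** *The orbit $Gp$ is open in $M$.*

*Proof*: Since $\theta$ is invariant and $s_0$ has weight $-2$, the form $\alpha=\theta/s_0$ on $U$ has weight 2. So the volume form $\alpha\wedge(d\alpha)^n$ has weight $2n+2$.

By (3.3) there are functions $x_0,\dots,x_{2n}\in A$ of positive weights whose differentials form a basis of $T_p^*(M)$. At the fixed point $p$, the volume form is a nonzero multiple of $dx_0\wedge\dots\wedge dx_{2n}$. So these $2n+1$ positive integer weights add up to $2n+2$. After renumbering, $x_0$ has weight 2 and $x_1,\dots,x_{2n}$ have weight 1.

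The covector $\alpha(p)$ is nonzero and has weight 2, hence is proportional to $dx_0(p)$. Therefore $dx_1,\dots,dx_{2n}$ restrict to a basis of $F_p^*$.

By Lemma 3.2, the sections $x_1s_0,\dots,x_{2n}s_0$ extend to global sections of $L$. Let $v_1,\dots,v_{2n}\in\mathfrak g$ be the corresponding fields (Lemma 1.2). Since $x_i(p)=0$, the equations $(*)$ give
$$v_i(p)\in F_p,\qquad d\alpha(v_i(p),\,\cdot\,)|_{F_p}=-dx_i|_{F_p}.$$
So the $v_i(p)$ form a basis of $F_p$. The field $v_0\in\mathfrak g$ corresponding to $s_0$ satisfies $\alpha(v_0)=1$, so $v_0(p)\notin F_p$. Hence the evaluation map $\mathfrak g\to T_p(M)$ is surjective. ∎

We can now prove Theorem 0.1, with the isomorphism given by $\varphi$ itself.

**Theorem 4.3.–** *Under* (H1) *and* (H2), *the Lie algebra $\mathfrak g$ is simple, and $\varphi$ is an isomorphism of contact manifolds from $M$ onto $\mathbf P\mathcal O_{\min}\subset\mathbf P(\mathfrak g)$.*

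*Proof*: The vector $e_0$ is a lowest weight vector of $\mathfrak a$, so $[e_0]$ is fixed by a Borel subgroup. Its orbit $Z$ is therefore closed; it is the adjoint variety of $\mathfrak a$. By Prop. 4.2 the orbit $Gp$ is dense in $M$, and $\varphi(Gp)=Z$. Hence $\varphi(M)=Z\subset\mathbf P(\mathfrak a)$. Since $\varphi(M)$ spans $\mathbf P(\mathfrak g)$, we get $\mathfrak g=\mathfrak a$ and $Z=\mathbf P\mathcal O_{\min}$.

The fibre $\varphi^{-1}([e_0])$ is finite and stable under $\mathbf C^*$, so it consists of fixed points. It lies in $U$, hence equals $\{p\}$ by (3.3). By equivariance, $\varphi:M\to Z$ is bijective. A bijective morphism of connected smooth complex varieties is an isomorphism.

Finally let $m\in M$ and $\varphi(m)=[N]$. As $M$ is now homogeneous, every tangent vector at $m$ has the form $v(m)$ with $v\in\mathfrak g$. By the definition of $\mu$, this vector lies in $F_m$ exactly when $v$ is orthogonal to $N$. So $\varphi$ carries $F$ to the contact structure of $\mathbf P\mathcal O_{\min}$. ∎

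*Remark* 4.4.– The same argument explains why the smooth coverings classified in [B], §6 are all adjoint varieties, although it does not list them. Let $M$ be a Fano contact manifold, and suppose only that some connected reductive subgroup $H\subset G$, with Lie algebra $\mathfrak h$, has an open orbit in $X$.

Compose $\mu$ with the projection $\mathfrak g^*\to\mathfrak h^*$. The proofs of Lemma 1.4 and Prop. 2.2 show that $\mathfrak h$ is semi-simple and give a finite morphism $M\to\mathbf P(\mathfrak h)$. In particular (H1) holds. In a closed $G$-orbit of $M$, choose a point $p$ fixed by a Borel subgroup of $H$. For a suitable choice of positive roots, its image is the lowest root line of a simple ideal of $\mathfrak h$. Then (4.1) applies with $\mathfrak h$ in place of $\mathfrak g$, and the proof of Prop. 4.2 produces fields in $\mathfrak g$ which span $T_p(M)$.

So $Gp$ is both open and closed, and $G$ is transitive on $M$. The radical of $G$ is normal and has a fixed point by Borel's theorem, hence is trivial. Thus (H2) holds as well, and $M$ is an adjoint variety by Theorem 4.3.
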